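# Freezing of the two-dimensional one-component plasma on arbitrarily fine grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ equal charges on a two-dimensional torus, with logarithmic Coulomb interaction and a uniform neutralizing background, whose positions are restricted to a grid. The grid is any lattice containing the triangular lattice of the right density, and it may be arbitrarily fine. We prove that this plasma has a phase transition. At any fixed, sufficiently low temperature, all but a small fraction of the charges lie on a single triangular lattice, with probability $1-e^{-c\beta\sqrt N}$. At and above the determinantal temperature there is no such order. The low temperature proof combines the universal optimality of the triangular lattice with screening and an entropy inequality. It needs no symmetry between the competing crystals, no reflection positivity and no cluster expansion.

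## 1. Introduction and results

### 1.1. One-component plasma

Let $\Lambda\subset\mathbb R^2$ be the triangular lattice with one point per unit area. A *grid* is a lattice $\mathbb G$ containing $\Lambda$ with index $q\ge2$. Every index occurs, and the main example is $\mathbb G=k^{-1}\Lambda$, with $q=k^2$.

For a large integer $L$, let $\mathbb T=\mathbb R^2/(Lq\mathbb G)$. This torus has area $N=qL^2$ and carries $qN$ points of $\mathbb G$, called *sites*. A *configuration* is a set $X$ of $N$ sites. Let $g$ be the mean zero solution of $-\Delta g=2\pi(\delta_0-1/N)$ on $\mathbb T$, so that $g(x)\sim\log(1/|x|)$ near $0$. The one-component plasma on $\mathbb G$ is the probability measure on configurations given by
$$
\mathbb P(X)\propto e^{-\beta H(X)},\qquad H(X)=\sum_{x,y\in X,\ x\ne y}g(x-y). \tag{1.1}
$$
We use the normalization of Bauerschmidt, Bourgade, Nikula and Yau [3], in which the determinantal case is $\beta=1$.

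A *crystal* is a subset of $\mathbb G$ congruent to $\Lambda$. It is a coset of a sublattice of index $q$, and is therefore $q\mathbb G$-periodic. So the set $\mathcal A$ of crystals is finite, and each crystal defines a configuration. For $\mathbb G=2^{-j}\Lambda$ the crystals are the $q$ translates of $\Lambda$. For $\mathbb G=7^{-1}\Lambda$ they come in three orientations, which are not all related by symmetries of the grid.

### 1.2. Results

The main result is that the plasma crystallizes at a temperature independent of $N$.

**Theorem 1.1.** *Fix a grid $\mathbb G$ and $\varepsilon>0$. There are $\beta_0,c,L_0>0$, depending only on $\mathbb G$ and $\varepsilon$, such that for $\beta\ge\beta_0$ and $L\ge L_0$,*
$$
\mathbb P\Big(\min_{a\in\mathcal A}|X\triangle a|>\varepsilon N\Big)\le e^{-c\beta\sqrt N}.
$$

The complementary statement follows quickly from known results on log-concave polynomials.

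**Theorem 1.2.** *For $0<\beta\le1$ and every real function $\varphi$ on the sites,*
$$
\mathbb E\exp\Big(\sum_{x\in X}\varphi(x)\Big)\le\exp\Big(\frac1q\sum_{\text{sites }x}(e^{\varphi(x)}-1)\Big).
$$
*In particular, $\operatorname{Var}\sum_{x\in X}\varphi(x)\le q^{-1}\sum_x\varphi(x)^2$.*

Together the theorems give a phase transition on every grid. Consider the order parameter and the structure factor
$$
M(X)=\frac1N\max_{a\in\mathcal A}|X\cap a|,\qquad \mathcal S(k)=\frac1N\mathbb E\Big|\sum_{x\in X}e^{ik\cdot x}\Big|^2,
$$
where $k$ ranges over the frequencies of $\mathbb T$ that are not reciprocal vectors of $\mathbb G$.

- For $\beta\le1$, we have $M\to1/q$ in probability, and $\mathcal S(k)\le1$ for all such $k$.
- For $\varepsilon\le1/2$ and $\beta\ge\beta_0$, we have $M\ge1-\varepsilon$ with probability tending to one. Each crystal has a reciprocal vector that is not reciprocal to $\mathbb G$, so there is also a Bragg peak: $\max_k\mathcal S(k)\ge cN$.

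The motivating problem is the freezing transition of the *continuum* plasma, which is seen in simulations [6] and discussed in [3, Section 1.4]. We do not solve that problem. Our $\beta_0$ depends on the grid, and the proof uses that $\mathcal A$ is finite.

### 1.3. Strategy

The usual contour methods meet two obstacles. The interaction is not summable, even between neutral defects. Moreover, crystals of different orientations may have different free energies, and we do not know which is stable.

For the first obstacle, we write the energy as the squared norm of the electric field. We show that pieces of different configurations can be glued together, at a cost that is small compared with the energy of a domain wall.

For the second, we attach to each crystal $a$ a reference measure. This is the plasma with the weakest bias towards $a$ that makes it look like $a$. Given a sample with prescribed domain walls, we cut out the part lying in phase $a$ and complete it by an independent sample of this reference measure. The Gibbs variational principle and Shearer's inequality then show that the part we cut out has at least its proportional share of the total free energy. The unknown bias cancels, and the only errors are proportional to the length of the cut.

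This bounds the probability of a whole family of walls. To sum the bound, we cut along small walls only when they are numerous enough for their positions to have bounded entropy per unit length.

### 1.4. Related results

In the continuum, local laws and rigidity hold at every temperature [3, 11, 2]. They do not distinguish a fluid from a solid. Boursier and Leblé [4] recently established a fluid phase, and Leblé [12] proved translation invariance of the infinite-volume states.

At zero temperature, the triangular lattice is now known to be optimal, by work of OpenAI [14] and of Muratov and Simon [13]. We use the theorem of [14]. The passage from Gaussians to the Coulomb kernel is as in Petrache and Serfaty [16].

The lattice plasma describes vortices in superconducting networks and was simulated at small filling by Franz and Teitel [9]. Its planar version is the plasma of the lattice Laughlin states [21]. The closest rigorous result we know is that of Fröhlich, Israel, Lieb and Simon [10], who proved charge order in lattice Coulomb gases by reflection positivity. That method needs a symmetry between positive and negative charges, which for (1.1) means half filling.

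Pirogov–Sinai theory [17, 22] treats phases not related by symmetry, but its long-range version [15] assumes summable interactions. Our reference measures play the role of Zahradník's metastable models [22]. The idea of screening a cut by Neumann problems comes from Sandier and Serfaty [18]; see also [2]. The rounding procedure in Section 3 is that of Srinivasan [19].

### 1.5. Outline of the paper

Section 2 bounds the defects of a configuration by its energy. Section 3 proves the gluing estimate, and Section 4 constructs the reference measures. Section 5 bounds the probability of a given family of walls. The two theorems are proved in Sections 6 and 7.

### 1.6. Notation

Constants $C,c$ depend only on $\mathbb G$. Constants $C_\theta$ may also depend on the parameter $\theta$ of Section 2.4. None depends on $L$ or $\beta$. We write $\kappa=2\pi\beta$, use $\|\cdot\|$ for the norm of $L^2(\mathbb T)$, and denote Shannon entropy by $\operatorname{Ent}$.

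Let $e_1,e_2$ be a basis of $q\mathbb G$. The *cells* are the $q\mathbb G$-translates of
$$
\{s_1e_1+s_2e_2:\ -\tfrac1{2q}\le s_1,s_2<1-\tfrac1{2q}\}.
$$
There are $L^2$ cells. Each has area $q$ and contains $q^2$ sites, none on its boundary. Distinct crystals differ in every cell.

Two cells, or later two blocks, are *adjacent* if they share a side or a corner. Connectedness refers to this relation.

## 2. Energy of defects

### 2.1. Electric field

Fix a small $\eta>0$ such that the disks of radius $2\eta$ about the sites are disjoint and avoid the cell boundaries. For a function $p$ on the sites, let $\rho_p$ be the density that spreads the mass $p(x)$ uniformly over the disk of radius $\eta$ about $x$. We identify sets with their indicator functions.

If $\sum p=N$, let $h_p$ be the mean zero solution of $-\Delta h_p=\rho_p-1$, and put $E_p=\nabla h_p$. By the mean value property, $H(X)-2\pi\|E_X\|^2$ does not depend on the configuration $X$.

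For a crystal $a$, the functions $h_a$ and $E_a$ are bounded, periodic and independent of $L$. All crystals have the same energy, by (2.3) below. So the integral $e_0$ of $|E_a|^2$ over a cell does not depend on $a$. For a union $U$ of cells, put
$$
\mathcal E(X;U)=\int_U|E_X|^2-e_0\,\#\{\text{cells of }U\},\qquad \mathcal E(X)=\mathcal E(X;\mathbb T).
$$
Then $H(X)-H(a)=2\pi\mathcal E(X)$, and $\mathbb P(X)\propto e^{-\kappa\mathcal E(X)}$.

The components of $E_X$ are harmonic within distance $\eta$ of the cell boundaries. Let $F$ be the field of a configuration, or the difference of two such fields. If $I$ is a side of a cell and $I^+$ is the union of the cells touching $I$, the mean value property gives
$$
\int_I|F|^r\le C\int_{I^+}|F|^r,\qquad r=1,2. \tag{2.1}
$$

### 2.2. Number of defects

Let $\widetilde X\subset\mathbb R^2$ be the periodic extension of $X$, and set
$$
\mathcal G_t(X)=\sum_{x\in X}\ \sum_{y\in\widetilde X\setminus\{x\}}e^{-t|x-y|^2}.
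$$
We use the following special case of universal optimality.

**Theorem 2.1** ([14]). *Among periodic subsets of the plane of density one, $\Lambda$ minimizes the energy per point for every Gaussian pair potential. In particular, for every configuration $X$, crystal $a$ and $t>0$,*
$$
\mathcal G_t(X)\ge\mathcal G_t(a)=N\sum_{\lambda\in\Lambda\setminus0}e^{-t|\lambda|^2}. \tag{2.2}
$$

Writing $g$ as the time integral of the heat kernel gives
$$
H(X)-H(a)=\frac12\int_0^\infty\big(\mathcal G_t(X)-\mathcal G_t(a)\big)\frac{dt}t. \tag{2.3}
$$

Let $Z$ be any set of sites. A cell is *$a$-perfect* for $Z$ if $Z$ agrees with the crystal $a$ on that cell and on the eight adjacent cells. Adjacent perfect cells have the same crystal. Let $n(Z)$ be the number of *imperfect* cells, that is, cells perfect for no crystal.

**Proposition 2.2.** *Every configuration satisfies $\mathcal E(X)\ge c\,n(X)$.*

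*Proof.* Let $r_0$ be the minimal distance in $\Lambda$. Let $r_1$ be the largest distance between points of $\mathbb G$ that is less than $r_0$. Let $m$ be the number of particles at distance less than $r_0$ from another particle. We first show that
$$
n(X)\le Cm. \tag{2.4}
$$

We may assume $m<N$. Delete these $m$ particles. The remaining ones are the centers of a packing by disks of diameter $r_0$. By the classical inequality of Fejes Tóth, each of their Voronoi polygons has area at least $1$, with equality only for the regular hexagon circumscribed about the disk.

A Voronoi polygon is convex and contains its disk. If its area is at most $2$, it therefore has bounded diameter, and so has one of finitely many shapes. Thus every polygon other than the regular hexagon has area at least $1+c$. The $N-m$ polygons have total area $N$, so the irregular ones have total area at most $Cm$.

Suppose that a ball of large fixed radius $R$ about a cell meets no irregular polygon and no deleted particle. Two regular Voronoi hexagons with a common side are mirror images. Hence the particles near the cell form a piece of a single triangular lattice. This lattice is generated by sites, so it is a crystal, and the cell is perfect. The $R$-neighborhood of a Voronoi polygon lies in its dilate by the factor $1+2R/r_0$. This proves (2.4).

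Next, let $d(x)$ be the distance from $x\in X$ to the union of the imperfect cells. In the open ball of radius $d(x)$ about $x$, the set $\widetilde X$ agrees with a crystal. For $r\ge r_0$, at most $Cn(X)r^2$ particles have $d(x)\le r$. Counting separately the pairs at distance less than $r_0$, we obtain for $t\ge1$
$$
\begin{aligned}
\mathcal G_t(X)-\mathcal G_t(a)&\ge me^{-tr_1^2}-Cn(X)\sum_{\lambda\in\Lambda\setminus0}|\lambda|^2e^{-t|\lambda|^2}\\
&\ge m\big(e^{-tr_1^2}-Ce^{-tr_0^2}\big).
\end{aligned}
$$
For a large constant $t_0$, this is at least $cm$ on $[t_0,2t_0]$. For all other $t$, the integrand of (2.3) is nonnegative by (2.2). The proposition follows from (2.4). ∎

### 2.3. Local energy

For a set of sites $Z$, a vector field $E\in L^2$ and a cell $P$, define
$$
e_{Z,E}(P)=\begin{cases}\int_P|E-E_a|^2&\text{if $P$ is $a$-perfect for $Z$},\\[2pt] 1+\int_P|E|^2&\text{if $P$ is imperfect}.\end{cases}
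$$
Write $e_X=e_{X,E_X}$.

**Lemma 2.3.** *If $-\operatorname{div}E=\rho_Z-1+f$ for a finite signed measure $f$, then*
$$
\sum_Pe_{Z,E}(P)\le C\big(\|E\|^2-e_0L^2+Cn(Z)+C|f|(\mathbb T)\big).
$$

*Proof.* Take a Lipschitz partition of unity $(\chi_P)$ consisting of translates of one nonnegative function. Choose it so that $\chi_P\ge c$ on $P$, and $\chi_P$ is supported in $P$ and the adjacent cells.

If $P$ is $a$-perfect, then $-\operatorname{div}(E-E_a)=f$ on that support. Expanding the square and integrating by parts,
$$
\int\chi_P|E|^2-e_0=\int\chi_P|E-E_a|^2+2\int\chi_Ph_a\,df-2\int h_a\nabla\chi_P\cdot(E-E_a).
$$
If $P$ is imperfect, the left-hand side is at least $c\,e_{Z,E}(P)-C$.

Put $n=n(Z)$ and $s=\sum_Pe_{Z,E}(P)$. For each $a$, the sum of $\nabla\chi_P$ over the $a$-perfect cells vanishes outside the at most $9n$ cells that are imperfect or adjacent to an imperfect cell. The integral of $1+|E|$ over these cells is at most $C(n+\sqrt{ns})$. Summing over $P$ gives
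$$
\|E\|^2-e_0L^2\ge cs-C\big(n+\sqrt{ns}+|f|(\mathbb T)\big),
$$
and the lemma follows. ∎

With Proposition 2.2, we obtain for every configuration
$$
\sum_Pe_X(P)\le C\mathcal E(X). \tag{2.5}
$$

### 2.4. Blocks

Let $\theta$ be a large integer, and set
$$
w=\theta^{40},\qquad \ell=\theta^{30},\qquad \delta=w^{-5}.
$$
We choose $\theta$ first, then take $\kappa$ large depending on $\theta$. We assume $L\ge100w$.

Divide $\mathbb Z/L\mathbb Z$ into $L'$ intervals with lengths between $w$ and $2w$. Their products group the cells into an $L'\times L'$ array of *blocks*. For a set $\Gamma$ of blocks, $|\Gamma|$ denotes the number of blocks. Let $Q^*$ be the $7\times7$ array of blocks centered at $Q$.

For $t\in\{0,\dots,w-1\}$, a superscript $t$ denotes translation by $t(e_1+e_2)$. A given cell touches $\partial Q^t$ for a bounded number of values of $t$. Hence (2.1) implies
$$
\frac1w\sum_t\int_{\partial Q^t}|F|^r\le\frac Cw\int_{Q^*}|F|^r,\qquad r=1,2. \tag{2.6}
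$$

A block $Q$ is *heavy* for $X$ if $\sum_{P\subset Q}e_X(P)>\theta$. It is *good* if no block of $Q^*$ is heavy, and *bad* otherwise.

**Lemma 2.4.** *If $Q$ is good, there is a unique crystal $a$, called the phase of $Q$, such that all but $C\theta^2$ cells of $Q^*$ are $a$-perfect. Adjacent good blocks have the same phase, and*
$$
\int_{Q^*}|E_X-E_a|^2\le C\theta^2,\qquad \int_{Q^*}|E_X-E_a|\le Cw\sqrt\theta. \tag{2.7}
$$

*Proof.* At most $49\theta$ rows and $49\theta$ columns of cells in $Q^*$ contain an imperfect cell. Each other row or column is perfect for a single crystal. Since rows meet columns, this crystal $a$ is the same for all of them. So at most $(49\theta)^2$ cells are not $a$-perfect. Uniqueness and the claim about adjacent blocks follow because $\theta^2\ll w^2$.

The integral of $|E_X-E_a|^2$ is at most $49\theta$ over the $a$-perfect cells, and at most $C\theta^2$ over the others. Applying Cauchy–Schwarz separately on the two sets gives the second bound. ∎

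## 3. Gluing of configurations

Fix a shift $t$. In this section, "block" means a block shifted by $t$.

Let $\mathbb T$ be partitioned into unions of blocks $U_1,\dots,U_k$, and let $X_1,\dots,X_k$ be configurations. Put
$$
\widehat Z=\bigcup_i(X_i\cap U_i),\qquad \widehat E=\sum_i\mathbf 1_{U_i}E_{X_i}.
$$
Let $\Sigma$ be the union of the block sides separating different sets $U_i$. Let $S$ be the set of blocks with a side in $\Sigma$. Writing $J$ for the modulus of the jump of $\widehat E$ across $\Sigma$, define
$$
J_r=\int_\Sigma J^r,\qquad K=\sum_{Q\in S}\min_{a\in\mathcal A}\int_Q|\widehat E-E_a|^2,
$$
$$
\mathcal R=|S|+J_1+\theta^{-5}(wJ_2+K).
$$
If $\mathbf n_i$ is the outer normal of $U_i$, then
$$
-\operatorname{div}\widehat E=\rho_{\widehat Z}-1+f,\qquad f=\sum_iE_{X_i}\cdot\mathbf n_i\,ds\big|_{\partial U_i},\qquad |f|\le J\,ds. \tag{3.1}
$$
Let $Q^+$ be the union of $Q$ and the cells adjacent to it.

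**Proposition 3.1.** *Assume that*
$$
\int_{Q^+}|E_{X_i}|^2\le\theta w^2\qquad\text{whenever }Q\in S\text{ and }Q\subset U_i. \tag{3.2}
$$
*Then there is a configuration $Z$, equal to $\widehat Z$ outside $S$, such that*
$$
\mathcal E(Z)+|Z\triangle\widehat Z|\le\sum_i\mathcal E(X_i;U_i)+C\mathcal R\log w .
$$

### 3.1. Screening by fractional charges

**Lemma 3.2.** *Under (3.2), there is a function $p$ from the sites to $[0,1]$, equal to $\mathbf 1_{\widehat Z}$ outside $S$, with*
$$
\sum p=N,\qquad \sum|p-\mathbf 1_{\widehat Z}|\le J_1,\qquad \|E_p\|^2\le\|\widehat E\|^2+C\mathcal R .
$$
*The sum of $p$ over any component of $S$ with fewer than $L'/2$ blocks is an integer.*

*Proof.* Assign each side in $\Sigma$ to one of its two blocks. Divide each block of $S$ into *tiles*, which are parallelograms with between $\ell$ and $2\ell$ cells on each side. This splits $f$ into measures $f_D$ supported on the boundaries of the tiles $D$. Let $m_D$ be the total mass of $f_D$.

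Let $D\subset U_i$. By (2.1), (3.2) and Cauchy–Schwarz, both $m_D$ and the flux of $E_{X_i}$ through $\partial D$ have modulus at most
$$
C(\ell\theta w^2)^{1/2}=C\theta^{-9/2}\ell^2.
$$
The flux equals the area of $D$ minus the number of particles in $D$. The number of sites in $D$ is $q$ times its area. So $D$ contains at least $c\ell^2$ occupied sites and at least $c\ell^2$ empty sites.

Let $\nu_D$ spread the mass $m_D$ evenly over the empty sites of $D$ if $m_D\ge0$, and over the occupied sites otherwise. Then $p=\mathbf 1_{\widehat Z}+\sum_D\nu_D$ takes values in $[0,1]$, and $\sum|p-\mathbf 1_{\widehat Z}|\le J_1$. Integrating (3.1) gives $\sum p=N$.

For $\varphi\in H^1(D)$ of mean zero, the trace and Poincaré inequalities give
$$
\Big|\int\varphi\,df_D\Big|+\Big|\int\varphi\,\rho_{\nu_D}\Big|\le C\Big(\ell\int_{\Sigma\cap\partial D}J^2\Big)^{1/2}\|\nabla\varphi\|_{L^2(D)} .
$$
The two charges have the same total mass. Hence there is a field $G_D$ on $D$ with
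$$
\int_DG_D\cdot\nabla\varphi=\int\varphi\,\rho_{\nu_D}-\int\varphi\,df_D\qquad\text{for all }\varphi\in H^1(D), \tag{3.3}
$$
and the sum $G=\sum_D\mathbf 1_DG_D$ satisfies $\|G\|^2\le C\ell J_2=C\theta^{-10}wJ_2$.

By (3.1) and (3.3), $-\operatorname{div}(\widehat E+G)=\rho_p-1$. Thus $E_p$ is the orthogonal projection of $\widehat E+G$ onto gradients, and $\|E_p\|\le\|\widehat E+G\|$.

In each block of $S$, write $\widehat E=(\widehat E-E_a)+\nabla h_a$, where $a$ attains the minimum in the definition of $K$. Using (3.3) with $\varphi=h_a$,
$$
2\int\widehat E\cdot G\le2\sqrt K\,\|G\|+CJ_1\le\theta^{-5}K+\theta^5\|G\|^2+CJ_1\le C\mathcal R .
$$
This proves the energy bound.

Finally, a component $S'$ with fewer than $L'/2$ blocks lifts to the plane. Sides of $\Sigma$ with a common endpoint belong to the same component of $S$. So the part of the oriented boundary $\partial U_i$ belonging to $S'$ is a planar cycle, and hence an integer combination of block boundaries. The flux of $E_{X_i}$ through any block boundary is an integer. Therefore $\sum_{D\subset S'}m_D$ is an integer. ∎

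### 3.2. Proof of Proposition 3.1

We round $p$ at random. Call a site *fractional* if $0<p(x)<1$.

A *step* on two fractional sites $x,y$ replaces $(p(x),p(y))$ by $(p(x)+\xi,p(y)-\xi)$. Here $\xi$ has mean zero and takes the two extreme values that keep both entries in $[0,1]$. After the step, at most one of $x,y$ is fractional.

The field of a smeared unit dipole at $x,y$ has squared norm at most $C\log(2+\operatorname{dist}(x,y))$. So a step increases the expectation of $\|E_p\|^2$ by at most
$$
C\,\mathbb E[\xi^2]\log(2+\operatorname{dist}(x,y)).
$$
It decreases the expectation of $\sum p(1-p)$ by $2\mathbb E[\xi^2]$.

First perform steps within each block, until each block has at most one fractional site. Initially $\sum p(1-p)\le J_1$, so the expected cost is at most $CJ_1\log w$.

Next, for each component $S'$ of $S$, take a walk of length at most $2|S'|$ that visits all its blocks. Attach each fractional site to the first visit of its block. For $j=1,2,\dots$ in turn, perform one step in each dyadic time interval of length $2^j$ that still has two fractional sites. Stage $j$ has at most $4|S'|2^{-j}$ steps, each at distance at most $C2^jw$. The total cost is at most $C|S'|\log w$.

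Each component now has at most one fractional site. By Lemma 3.2, those with fewer than $L'/2$ blocks have none. Perform steps on the remaining fractional sites in any order. For each large component $S'$ this costs at most $C\log L\le C|S'|\log w$. Since $\sum p=N$, no fractional site is left.

We have obtained a random configuration $Z$ with
$$
\mathbb E\,\mathbf 1_Z=p,\qquad \mathbb E\|E_Z\|^2\le\|\widehat E\|^2+C\mathcal R\log w.
$$
In particular, $\mathbb E|Z\triangle\widehat Z|\le J_1$. Some realization therefore satisfies the claim. ∎

## 4. Reference measures

### 4.1. Definition

The *window* of a cell $P$ is the $(2w+1)\times(2w+1)$ array of cells centered at $P$. Call $P$ *$a$-discordant* for $X$ if $X$ differs from $a$ in more than $w$ cells of this window. Let $D_a(X)$ be the number of such cells.

The function $D_a$ is invariant under translations by $q\mathbb G$. Changing $X$ in one block changes $D_a$ by at most $C_\theta$. By Lemma 2.4,
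$$
\text{if $Q$ is good with phase $a$, then no cell of $Q^t$ is $a$-discordant.} \tag{4.1}
$$

For $\mu\ge0$, set
$$
F_a(\mu)=-\log\sum_Xe^{-\kappa\mathcal E(X)-\mu D_a(X)},\qquad F=F_a(0).
$$
The derivative $F_a'(\mu)$ is the mean of $D_a$ in the corresponding Gibbs measure. The configuration $a$ has weight one, and every weight is at most one. Hence
$$
-CL^2\le F\le F_a(\mu)\le0. \tag{4.2}
$$

Let $\mu_a$ be the smallest $\mu\ge0$ with $F_a'(\mu)\le\delta L^2$, and write $F_a=F_a(\mu_a)$. By integration and (4.2), $\mu_a$ exists and
$$
F_a\ge F+\mu_a\delta L^2,\qquad \mu_a\le C_\theta. \tag{4.3}
$$
The *reference measure* is $\mathbb P_a\propto e^{-\kappa\mathcal E-\mu_aD_a}$. It is invariant under translations by $q\mathbb G$.

For a configuration $Y$, call a block $Q$

- *hot* if $\int_Q|E_Y|^2>\theta w^2/49$,
- *quiet* if $\int_{Q^*}|E_Y-E_a|^2\le w^{-2}$.

Let $B(Y)$ be the union of $Q^*$ over the hot blocks $Q$. Then
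$$
\int_{Q^*}|E_Y|^2\le\theta w^2\qquad\text{for }Q\notin B(Y). \tag{4.4}
$$

**Proposition 4.1.** *Let $\Gamma$ be a fixed set of blocks. Let $V(Y)$ be the union of the components of $B(Y)$ that meet $\Gamma$. Let $V'(Y)$ consist of $V(Y)$ and the blocks of $\Gamma$ that are not quiet. If $\kappa$ is large depending on $\theta$, then*
$$
\mathbb E_a|V'(Y)|\le2\delta|\Gamma| .
$$

### 4.2. Large fields

**Lemma 4.2.** *For any set $V$ of blocks, $\mathbb P_a(V\text{ is a component of }B(Y))\le e^{-\kappa|V|}$.*

*Proof.* Let $V$ be a component of $B(Y)$. Glue the crystal $a$ on $V^t$ to $Y$ on the complement. Blocks outside $V$ and adjacent to it satisfy (4.4), so (3.2) holds and $K\le C\theta w^2|V|$.

By (2.6), we can choose $t$ so that $J_2\le C\theta w|V|$. Then $J_1\le Cw\sqrt\theta\,|V|$ by Cauchy–Schwarz. Hence $\mathcal R\le C\theta^{-4}w^2|V|$.

The set $V$ contains at least $|V|/49$ hot blocks, and they all lie in $V^t$. So $\mathcal E(Y;V^t)\ge(c\theta-C)w^2|V|$. For large $\theta$, Proposition 3.1 gives a configuration $Z$ with
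$$
\mathcal E(Z)\le\mathcal E(Y)-2|V|.
$$

The configurations $Y$ and $Z$ differ only within two blocks of $V$. So the map $Y\mapsto Z$ is at most $e^{C_\theta|V|}$-to-one, and it changes $\mu_aD_a$ by at most $C_\theta|V|$. The probability is therefore at most $e^{(C_\theta-2\kappa)|V|}$. ∎

*Proof of Proposition 4.1.* At most $C^s$ connected sets of $s$ blocks contain a given block. Lemma 4.2 therefore gives $\mathbb E_a|V(Y)|\le Ce^{-\kappa}|\Gamma|$.

Since $F_a\le0$, we have $\kappa\mathbb E_a\mathcal E\le\operatorname{Ent}(\mathbb P_a)\le CL^2$. By (2.5) and translation invariance, $\mathbb E_ae_Y(P)\le C/\kappa$ for every cell. Hence, with probability at least $1-C_\theta/\kappa$,
$$
\sum_{P\subset Q^*}e_Y(P)\le w^{-2}.
$$
On this event all cells of $Q^*$ are perfect for one crystal $b$. If $b=a$, then $Q$ is quiet. Otherwise any fixed cell of $Q$ is $a$-discordant, and this has probability at most $\delta$ by the choice of $\mu_a$. So $Q$ fails to be quiet with probability at most $\delta+C_\theta/\kappa$. ∎

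## 5. Probability of a pattern

A *pattern* $(\Gamma,\sigma)$ is a set $\Gamma$ of blocks together with a label $\sigma(Q)\in\mathcal A$ for each $Q\notin\Gamma$, such that adjacent labelled blocks have equal labels. Put $U_a=\sigma^{-1}(a)$. A configuration is *compatible* with the pattern if the following two conditions hold.

**(C1)** The set $\Gamma$ is a union of components of the set of bad blocks. Every $Q\notin\Gamma$ adjacent to $\Gamma$ has phase $\sigma(Q)$. (Such a block is necessarily good.)

**(C2)** For each $a$, all but at most $\delta|U_a|/4$ blocks of $U_a$ are good with phase $a$.

**Proposition 5.1.** *If $\theta$ is large, and $\kappa$ is large depending on $\theta$, then for every pattern*
$$
\mathbb P\big(X\text{ is compatible with }(\Gamma,\sigma)\big)\le e^{-\kappa|\Gamma|}.
$$

We may assume that $\Gamma$ and the event are nonempty. On $\partial\Gamma^t$, let $E_\sigma$ be the field of the crystal that labels the outer side. By (2.6), (2.7) and Markov's inequality, every compatible $X$ admits a shift $t$ with
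$$
\int_{\partial\Gamma^t}|E_X-E_\sigma|\le C\sqrt\theta\,|\Gamma|,\qquad \int_{\partial\Gamma^t}|E_X-E_\sigma|^2\le\frac{C\theta^2}w|\Gamma| . \tag{5.1}
$$
Let $A_t$ be the set of compatible configurations satisfying (5.1). Fix $t$ maximizing $\mathbb P(A_t)$. The probability in the proposition is at most $w\mathbb P(A_t)$.

### 5.1. Energy of the walls

**Lemma 5.2.** *For $X\in A_t$, we have $\mathcal E(X;\Gamma^t)\ge c\theta|\Gamma|$.*

*Proof.* Glue $X$ on $\Gamma^t$ to the crystal $a$ on each $U_a^t$. Every block of $S$, together with its adjacent cells, lies in $Q^*$ for some good block $Q$. Hence (2.7) gives both (3.2) and $K\le C\theta^2|\Gamma|$. With (5.1), this shows $\mathcal R\le C\sqrt\theta\,|\Gamma|$.

Let $Z$ be given by Proposition 3.1. By Proposition 2.2,
$$
n(\widehat Z)\le n(Z)+9|Z\triangle\widehat Z|\le C\big(\mathcal E(X;\Gamma^t)+C\mathcal R\log w\big).
$$
Also $\|\widehat E\|^2-e_0L^2=\mathcal E(X;\Gamma^t)$. Lemma 2.3 and (3.1) therefore give
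$$
\sum_Pe_{\widehat Z,\widehat E}(P)\le C\big(\mathcal E(X;\Gamma^t)+C\mathcal R\log w\big).
$$

The set $\Gamma$ contains at least $|\Gamma|/49$ heavy blocks. Each lies in $\Gamma^t$ together with its adjacent cells, so $e_{\widehat Z,\widehat E}=e_X$ there. The left-hand side is thus at least $\theta|\Gamma|/49$. Since $\sqrt\theta\log w=o(\theta)$, the lemma follows. ∎

### 5.2. Free energy of the domains

From now on $X$ has law $\mathbb P(\cdot\mid A_t)$. Let $u_a$ be the fraction of the cells of $\mathbb T$ that lie in $U_a^t$.

**Lemma 5.3.** *For each crystal $a$,*
$$
\kappa\,\mathbb E\,\mathcal E(X;U_a^t)-\operatorname{Ent}(X\cap U_a^t)\ge u_aF-\big(C\kappa\sqrt\theta\log w+C_\theta\big)|\Gamma| .
$$

*Proof.* Let $Y$ have law $\mathbb P_a$ and be independent of $X$. Let $V$ and $V'$ be as in Proposition 4.1. Glue three configurations: $X$ on $U_a^t$, the crystal $a$ on $(V\setminus U_a)^t$, and $Y$ on the rest.

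We check (3.2). It is clear for the crystal. A block of $U_a$ next to a cut is adjacent to $\Gamma$, so it is good for $X$. A block of the third part next to a cut is either adjacent to $V$ or belongs to $\Gamma\setminus V$. In both cases it lies outside $B(Y)$, and (4.4) applies.

Let $Z=Z(X,Y)$ be given by Proposition 3.1. We estimate its energy, its discordant cells and its entropy.

*Energy.* Each side in $\Sigma$ either is a side of a shifted block of $V'$, or separates $U_a^t$ from the shift of a quiet block of $\Gamma\setminus V$. By (3.2) and (2.1), sides of the first kind and their blocks contribute at most $Cw^3|V'|$ to $\mathcal R$.

On sides of the second kind, $J\le|E_X-E_a|+|E_Y-E_a|$. By (5.1), (2.7), (2.1) and quietness, these sides and their blocks contribute at most $C\sqrt\theta\,|\Gamma|$. Proposition 4.1 now gives $\mathbb E\mathcal R\le C\sqrt\theta\,|\Gamma|$.

Every block has excess energy at least $-Cw^2$. So replacing $Y$ by $a$ on $(V\setminus U_a)^t$ adds at most $Cw^2|V|$. By translation invariance of $Y$,
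$$
\mathbb E\mathcal E(Z)\le\mathbb E\mathcal E(X;U_a^t)+(1-u_a)\mathbb E\mathcal E(Y)+C\sqrt\theta\,|\Gamma|\log w . \tag{5.2}
$$

*Discordant cells.* By (C2) and (4.1), $X$ has at most $\delta w^2|U_a|\le\delta u_aL^2$ cells in $U_a^t$ that are $a$-discordant. Except within one block of $(\Gamma\cup V)^t$, the configuration $Z$ equals $X$ on $U_a^t$ and $Y$ elsewhere. Hence
$$
\mathbb ED_a(Z)\le\delta u_aL^2+(1-u_a)\mathbb ED_a(Y)+C_\theta|\Gamma| . \tag{5.3}
$$

*Entropy.* The pair $(X\cap U_a^t,\ Y\setminus U_a^t)$ is determined by $Z$, the set $V$, and the values of the pair within one block of $(\Gamma\cup V)^t$. Every component of $V$ meets $\Gamma$. So when $|V|=v$, the last two data have at most $e^{C_\theta(|\Gamma|+v)}$ possible values. Their entropy is therefore at most $C_\theta(|\Gamma|+\mathbb E|V|)\le C_\theta|\Gamma|$.

The $L^2$ translates of $\mathbb T\setminus U_a^t$ cover each cell $(1-u_a)L^2$ times. By Shearer's inequality [7] and translation invariance,
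$$
\operatorname{Ent}(Y\setminus U_a^t)\ge(1-u_a)\operatorname{Ent}(Y).
$$
Since $X$ and $Y$ are independent, we obtain
$$
\operatorname{Ent}(Z)\ge\operatorname{Ent}(X\cap U_a^t)+(1-u_a)\operatorname{Ent}(Y)-C_\theta|\Gamma| . \tag{5.4}
$$

*Conclusion.* The Gibbs variational principle states that
$$
F_a\le\kappa\mathbb E\mathcal E(Z)+\mu_a\mathbb ED_a(Z)-\operatorname{Ent}(Z),
$$
with equality when $Z$ is replaced by $Y$. Insert (5.2)–(5.4) and subtract $(1-u_a)F_a$. This gives
$$
u_a(F_a-\mu_a\delta L^2)\le\kappa\mathbb E\mathcal E(X;U_a^t)-\operatorname{Ent}(X\cap U_a^t)+\big(C\kappa\sqrt\theta\log w+C_\theta\big)|\Gamma| .
$$
By (4.3), the left-hand side is at least $u_aF$. ∎

### 5.3. Proof of Proposition 5.1

For the conditioned Gibbs measure,
$$
-\log\mathbb P(A_t)=\kappa\mathbb E\mathcal E(X)-\operatorname{Ent}(X)-F .
$$
The energy is the sum of its parts on $\Gamma^t$ and on the sets $U_a^t$. By subadditivity,
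$$
\operatorname{Ent}(X)\le\sum_a\operatorname{Ent}(X\cap U_a^t)+C_\theta|\Gamma|.
$$
Lemmas 5.2 and 5.3 therefore give
$$
-\log\mathbb P(A_t)\ge\Big(\sum_au_a-1\Big)F+\big(\kappa(c\theta-C\sqrt\theta\log w)-C_\theta\big)|\Gamma| .
$$
The first term is nonnegative, because $F\le0$ and $\sum_a u_a\le1$. Choose $\theta$ so that $c\theta-C\sqrt\theta\log w\ge2$, and then take $\kappa\ge C_\theta+\log w$. This yields $w\mathbb P(A_t)\le e^{-\kappa|\Gamma|}$. ∎

## 6. Proof of Theorem 1.1

There are too many patterns for a union bound, since a small wall can be placed anywhere. The next proposition selects a smaller family.

**Proposition 6.1.** *There is a family $\mathcal P$ of patterns such that every configuration is compatible with a member of $\mathcal P$, and at most $|\mathcal A|(C/\delta)^k$ members have $|\Gamma|=k$.*

*Proof of Theorem 1.1.* Let $\alpha\in(0,1)$. Suppose that $X$ is compatible with a pattern having $|\Gamma|\le\alpha L'$.

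All rows and columns of blocks that avoid $\Gamma$ carry the same label $a$. So all but $\alpha^2L'^2$ blocks are labelled $a$. By (C2) and Lemma 2.4,
$$
|X\triangle a|\le C\big(\alpha^2+\delta+\theta^2w^{-2}\big)N .
$$
This is at most $\varepsilon N$ if $\alpha$ is small and $\theta$ is large.

By Propositions 5.1 and 6.1, for large $\kappa$ the probability in the theorem is therefore at most
$$
\sum_{k>\alpha L'}|\mathcal A|(C/\delta)^ke^{-\kappa k}\le e^{-\kappa\alpha L'/2}.
$$
Since $L'\ge L/(2w)$ and $N=qL^2$, the theorem follows. ∎

### 6.1. Proof of Proposition 6.1

Fix a configuration and consider the components of its set of bad blocks. Call a component *small* if it fits in a square of side $L'/4$ blocks, and *large* otherwise.

A small component $\gamma$ lifts to the plane. Its *hull* consists of $\gamma$ and the blocks that cannot be joined to infinity by a path of side-sharing blocks avoiding $\gamma$. We use three standard planar facts; see [20] for the connectivity in the first.

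- The blocks outside the hull and adjacent to it form a connected set, and each of them is adjacent to $\gamma$.
- Any other component either lies in the hull or does not touch it. Two hulls are either nested or do not touch.
- The hull has at most $|\gamma|^2$ blocks.

The blocks in the first item are good. By Lemma 2.4 they have a common phase, which we call the *outer phase* of $\gamma$.

Call a family $\mathcal F$ of components *closed* if it contains all large components and no member lies in the hull of a non-member. A closed family defines a pattern as follows. Let $\Gamma$ be its union. If a block lies in the hull of a non-member, label it by the outer phase of the outermost such non-member. Every other block outside $\Gamma$ is good, and we label it by its phase. By the facts above, adjacent labels agree and (C1) holds.

Start with the family of large components, which is closed. Suppose that (C2) fails for a crystal $a$. Every block of $U_a$ that is not good with phase $a$ lies in the hull of an outermost non-member, and that hull is contained in $U_a$. Let $m_s$ be the number of outermost non-members in $U_a$ that have $s$ blocks. Then
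$$
\sum_sm_ss^2>\delta|U_a|/4.
$$
Since $\sum_s s^{-2}<2$, there is an $s$ with
$$
m_s\ge\frac{\delta|U_a|}{8s^4}. \tag{6.1}
$$
Add these $m_s$ components to $\mathcal F$, which remains closed. Repeat until (C2) holds for every crystal. The process stops because there are finitely many components. Let $\mathcal P$ be the set of final patterns obtained from all configurations.

It remains to count. A large component has at least $L'/4$ blocks, so its position and shape have at most $C^{|\gamma|}$ possibilities. Labels are determined by their values on the blocks adjacent to $\Gamma$, or by a single value if $\Gamma$ is empty. Hence at most $|\mathcal A|C^{k_0}$ initial patterns have $|\Gamma|=k_0$.

Given a pattern, consider a step that adds $j=ms$ blocks, in $m$ components of size $s$. There are at most $|\mathcal A|j$ choices of $(a,s)$. By (6.1), the number of ways to choose one block in each added component is at most
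$$
\binom{|U_a|}m\le\Big(\frac{8es^4}\delta\Big)^m\le(C/\delta)^j .
$$
There are at most $C^j$ choices of shapes. The new labels are determined by the old ones and by their values next to the added components, which gives at most $C^j$ further choices. So the step has at most $(C/\delta)^j$ outcomes.

Finally, there are at most $2^k$ ways to write $k$ as $k_0\ge0$ plus an ordered sum of positive step sizes. This proves the bound. ∎

## 7. Proof of Theorem 1.2

For each $u\in\mathbb T$ there are functions $s_1,\dots,s_N$ on the sites, given by theta functions times a Gaussian, such that for $X=\{x_1,\dots,x_N\}$
$$
|\det(s_i(x_j))|^2=C_u\exp\Big(-H(X)-2g\Big(\sum_jx_j-u\Big)\Big),\qquad C_u>0 .
$$
This is the elliptic Vandermonde identity; see [8].

Let $\mathbb P_u(X)$ be proportional to $|\det(s_i(x_j))|^{2\beta}$. The integral $\int_{\mathbb T}e^{-2\beta g(z-u)}\,du$ does not depend on $z$. So $\mathbb P$ is a mixture of the measures $\mathbb P_u$, and it suffices to prove the first inequality for each of them.

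Translation by $v\in\mathbb G$ changes $\sum_jx_j$ by $Nv=qL^2v$, which is zero in $\mathbb T$. Thus $\mathbb P_u$ is invariant under $\mathbb G$, and every site is occupied with probability $1/q$.

Consider the generating polynomial
$$
\Phi(\lambda)=\mathbb E_u\prod_{x\in X}\lambda_x.
$$
For $\beta=1$, the Cauchy–Binet formula shows that $\Phi$ is proportional to $\det\sum_x\lambda_xs(x)s(x)^*$, where $s=(s_i)$. It is then homogeneous and stable, and hence Lorentzian [5].

A multi-affine Lorentzian polynomial remains Lorentzian when its coefficients are raised to a power in $(0,1]$. Moreover, Lorentzian polynomials are log-concave on the positive orthant. For both facts see [1, 5]. So $\log\Phi$ is concave for every $0<\beta\le1$, and it lies below its tangent plane at $(1,\dots,1)$:
$$
\log\Phi(\lambda)\le\frac1q\sum_x(\lambda_x-1).
$$
Taking $\lambda_x=e^{\varphi(x)}$ proves the first inequality. Replacing $\varphi$ by $h\varphi$ and expanding to second order at $h=0$ gives the variance bound. ∎
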